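# Search-Space Reduction via Essential Vertices: The Exact Thresholds for Vertex Multicut

Claude

*Autonomous unpublished manuscript*

**Abstract.** A vertex is $c$-*essential* for a vertex deletion problem if no solution within a factor $c$ of the optimum avoids it. Jansen and Verhaegh showed that 3-essential vertices for Vertex Multicut can be detected in polynomial time. This makes the problem fixed-parameter tractable in the number of solution vertices that are not 3-essential. We lower the latter constant to 2: a minimum multicut can be found in time $2^{O(\ell\log\ell)}n^{O(1)}$, where $\ell$ counts the vertices of an optimal solution that are not 2-essential. Under the Unique Games Conjecture, no smaller constant is possible. For polynomial-time detection the answer is different. On instances with $\ell\le\gamma\cdot\mathrm{opt}$, where $0<\gamma\le1$, we detect all $(2+\gamma)$-essential vertices, and under the same conjecture this is optimal for every $\gamma$. In particular, the unrestricted detection threshold is exactly 3. We also improve the detection constants for Directed Vertex Multicut from 5 to the optimal 3, for Vertex Cover from 2 to the optimal 1.5, and for Cograph Deletion from 3.5 to 2.

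## 1 Introduction

Many exact algorithms for NP-hard graph problems take time exponential in the size of the solution. A preprocessing step helps such an algorithm whenever it identifies part of an optimal solution. Bumpus, Jansen, and de Kroon [2] introduced a framework for proving guarantees of this kind. Jansen and Verhaegh applied it to Vertex Multicut and Cograph Deletion [7], and later to Boolean constraint satisfaction [8]. Their bounds for graph problems left several gaps. This paper closes the gaps for Vertex Multicut, its directed version, and Vertex Cover.

**Essential vertices.** Consider a problem $\Pi$ that asks for a smallest vertex set meeting all obstacles in a graph $G$, and let $c\ge1$. A vertex is $c$-*essential* if it belongs to every solution of size at most $c\cdot\mathrm{opt}(G)$. The associated preprocessing task, from [2], is the following.

> **$c$-Essential detection for $\Pi$**
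>
> **Input:** An instance $G$ of $\Pi$ and an integer $k$.
>
> **Task:** Output $S\subseteq V(G)$ with two properties.
>
> **(G1)** If $\mathrm{opt}(G)\le k$, then $S$ is a subset of some optimal solution.
>
> **(G2)** If $\mathrm{opt}(G)=k$, then every $c$-essential vertex is in $S$.

Write $\ell_c$ for $\mathrm{opt}(G)$ minus the number of $c$-essential vertices. A polynomial-time detection algorithm turns an algorithm parameterized by the solution size into one parameterized by $\ell_c$ [2, Theorem 5.1]. Decreasing $c$ can only decrease $\ell_c$, so the aim is to make $c$ as small as possible.

For Vertex Multicut, Jansen and Verhaegh [7] achieved $c=3$. With the algorithm of Marx and Razgon [12], this gave a running time of $2^{O(\ell_3^3)}n^{O(1)}$. Substituting the recent algorithm of Chu et al. [4] gives $2^{O(\ell_3\log\ell_3)}n^{O(1)}$. Jansen and Verhaegh also proved that detection is hard for $c<1.5$ under Khot's Unique Games Conjecture (UGC) [9], and asked for the gap to be closed.

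**Our results: Upper bounds.** Our main algorithm solves Vertex Multicut in time $2^{O(\ell_2\log\ell_2)}n^{O(1)}$ (Theorem 4.6). There are instances with $\ell_2=0$ and $\ell_3=\mathrm{opt}$, so the parameter can drop by an arbitrary amount.

The main observation is that a linear program certifies, for any two 2-essential vertices, that no optimal solution separates them while keeping both. We may therefore join them by an edge. Once the 2-essential vertices form a clique, a single ball-shaped cut around one of them deals with all of them. This also strengthens the detection theorem of [7]: in polynomial time we find every vertex that lies in all solutions of size at most $2\cdot\mathrm{opt}+\ell_2$ (Theorem 4.5).

We further give polynomial-time detection algorithms with $c=3$ for Directed Vertex Multicut (Theorem 4.8), $c=2$ for Cograph Deletion (Theorem 4.10), and $c=1.5$ for Vertex Cover (Theorem 4.12).

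**Our results: Lower bounds.** Under the UGC, both results for Vertex Multicut are optimal. For $c<2$, the problem is hard already when $\ell_c=0$ (Theorem 5.2). On instances with $\ell_2\le\gamma\cdot\mathrm{opt}$, detection is hard for every $c<2+\gamma$ (Theorem 5.4). Thus search-space reduction is possible for a range of $c$ in which polynomial-time detection is not. The detection lower bound combines two independent hard instances, one satisfiable and one not, and uses the detection algorithm to tell which is which.

In the table, a lower bound $c$ excludes all constants below $c$, assuming the UGC and $\mathrm P\ne\mathrm{NP}$.

| Task | Previous lower / upper bound [2, 7] | Lower / upper bound now |
|---|---|---|
| Vertex Multicut parameterized by $\ell_c$ | – / 3 | **2 / 2** |
| Detection for Vertex Multicut | 1.5 / 3 | **3** / 3 |
| The same, when $\ell_2\le\gamma\cdot\mathrm{opt}$ | – / 3 | **2 + γ / 2 + γ** |
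| Detection for Directed Vertex Multicut | 2 / 5 | **3 / 3** |
| Detection for Vertex Cover | 1.5 / 2 | 1.5 / **1.5** |
| Detection for Cograph Deletion | – / 3.5 | **1.5 / 2** |

A recent preprint [15] announces a proof of the UGC. We do not rely on it and keep the hypothesis explicit. Our algorithms are unconditional.

**Organization.** Section 2 fixes notation and lists the known results we use. Section 3 explains how we pass from detection to exact algorithms. The algorithms are in Section 4 and the lower bounds in Section 5. Section 6 discusses what remains open.

## 2 Preliminaries

**Graph notation.** Graphs are finite and simple, and undirected unless stated otherwise. We write $n$ for the number of vertices, and $N(v)$ and $N[v]$ for open and closed neighborhoods. Given vertex weights $x$, the weight of a path includes both endpoints, and $x(U)=\sum_{u\in U}x_u$.

A *cograph* is a graph with no induced four-vertex path $P_4$. Every nonempty cograph has a *cotree* [5]. This is a rooted tree whose leaves are the vertices and whose internal nodes are labeled *union* or *join*. Two vertices are adjacent exactly when their lowest common ancestor is a join node.

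**Linear programming notation.** An infeasible minimization LP has value $\infty$. LPs that require all paths between specified vertices to have weight at least 1 are solvable in polynomial time, with shortest paths as a separation oracle.

Let $\mathrm{vc}(H)$ be the vertex cover number of $H$, and $\mathrm{vc}^*(H)$ the value of its standard LP relaxation. Then $\alpha(H)=|V(H)|-\mathrm{vc}(H)$ is the independence number. Likewise, $\alpha^*(H)=|V(H)|-\mathrm{vc}^*(H)$ is the maximum of $y(V(H))$ over all $y\in[0,1]^{V(H)}$ with $y_a+y_b\le1$ for each edge $ab$.

**Theorem 2.1** ([14]; Kőnig's theorem, see [17]). *Both of these LPs have optimal solutions with values in $\{0,\frac12,1\}$. Hence $\mathrm{vc}(H)\le2\,\mathrm{vc}^*(H)$. If $H$ is bipartite, then $\mathrm{vc}(H)=\mathrm{vc}^*(H)$.*

**Theorem 2.2** ([11]). *Given $H$ and an integer $t\ge\mathrm{vc}^*(H)$, one can decide whether $\mathrm{vc}(H)\le t$ in time $2.3146^{\,t-\mathrm{vc}^*(H)}n^{O(1)}$.*

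## 3 Essential vertices for Vertex Hitting Set problems

The problems we study are Vertex Hitting Set problems in the terminology of [7]: a solution is a vertex set that meets each of an implicitly given family of vertex sets. For each of them, a set $Y\subseteq V(G)\setminus S$ solves $G-S$ if and only if $S\cup Y$ solves $G$.

Let $\mathrm{opt}_v(G)$ be the minimum size of a solution that avoids $v$. Thus $v$ is $c$-essential exactly when $\mathrm{opt}_v(G)>c\cdot\mathrm{opt}(G)$. Call $v$ *$k$-forced* if $\mathrm{opt}_v(G)>k$. Any set of $k$-forced vertices satisfies (G1), and our algorithms output only such vertices.

The next lemma is the dovetailing argument of [2, Theorem 5.1], modified so that the detection step may take time exponential in $\ell_c$.

**Lemma 3.1.** *Let $f$ and $g$ be nondecreasing functions. Suppose that one of our problems has the following two algorithms.*

1. *Given $G$ and $b$, the first finds a minimum solution, if there is one of size at most $b$, in time $f(b)n^{O(1)}$.*
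2. *Given $G$, $k$ and $b$, the second outputs a set of $k$-forced vertices in time $g(b)n^{O(1)}$. This set contains all $c$-essential vertices whenever $k=\mathrm{opt}(G)$ and $b\ge\ell_c$.*

*Then an optimal solution can be found in time $(f(\ell_c)+g(\ell_c))n^{O(1)}$, without knowing $\ell_c$.*

*Proof.* For $b=0,1,2,\dots$, try all $k\in\{0,\dots,n\}$. Compute $S$ with the second algorithm. If $0\le k-|S|\le b$, use the first algorithm to look for a minimum solution $Y$ of $G-S$ with $|Y|\le k-|S|$. At the first success, output $S\cup Y$.

A success implies $\mathrm{opt}(G)\le k$. Every optimal solution then contains $S$, so $S\cup Y$ is optimal. For $b=\ell_c$ and $k=\mathrm{opt}(G)$ we have $\mathrm{opt}(G-S)=k-|S|\le b$, so the search succeeds by then. ∎

## 4 Positive results

### 4.1 Vertex Multicut

> **(Directed) Vertex Multicut**
>
> **Input:** A (directed) graph $G$ and a set $\mathcal T$ of (ordered) pairs of distinct vertices.
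>
> **Task:** Find a smallest vertex set that meets every (directed) $s$–$t$ path with $(s,t)\in\mathcal T$.

We call these paths *terminal paths*. As in [7], terminals may be deleted. We omit $\mathcal T$ from the notation when it is clear.

**The undirected case.** A *shield* of $v$ is a set $Z\subseteq V(G)\setminus\{v\}$ such that the component of $v$ in $G-Z$ contains no terminal pair. Let $\sigma_G(v)$ be the minimum size of a shield of $v$. Computing it is a special case of the Digraph Pair Cut problem of Kratsch and Wahlström [10]. Every solution that avoids $v$ is a shield of $v$. Conversely, a shield can be completed to such a solution.

**Lemma 4.1.** *Let $X$ be a solution, let $Z$ be a shield of $v$, and let $C$ be the component of $v$ in $G-Z$. Then $Z\cup(X\setminus C)$ is a solution that avoids $v$. In particular, $\mathrm{opt}_v(G)\le\sigma_G(v)+\mathrm{opt}(G)$.*

*Proof.* The set does not contain $v$. A terminal path that avoids it must meet $X$ inside $C$. As the path also avoids $Z$, it lies entirely in $C$, which is impossible. ∎

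For distinct vertices $v$ and $w$, let $\mathrm{sep}(v,w)$ be the value of the following LP.

$$
\begin{aligned}
\text{minimize}\quad & x(V(G))\\
\text{subject to}\quad & x(V(P))\ge1 &&\text{for every terminal path and every } v\text{–}w\text{ path } P,\\
& x_v=x_w=0,\quad x\ge0.
\end{aligned}
$$

Rounding a fractional multicut around one vertex loses a factor 2, as in [7]. The next lemma shows that the same factor pays for two vertices if they are far apart. Its proof uses the ball-growing technique familiar from node multiway cut [3, 6].

**Lemma 4.2.** *For distinct $v$ and $w$, we have $\sigma_G(v)+\sigma_G(w)\le2\,\mathrm{sep}(v,w)$.*

*Proof.* We may assume that the LP is feasible. Let $x$ be an optimal solution. For $r\in\{v,w\}$, let $d_r(u)$ be the minimum weight of an $r$–$u$ path, or $\infty$ if there is none. Choose $\theta\in(0,\frac12)$ uniformly at random and put

$$Z_r=\{u: d_r(u)-x_u<\theta\le d_r(u)\}.$$

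The ball $\{u:d_r(u)<\theta\}$ contains $r$, is disjoint from $Z_r$, and has all its outside neighbors in $Z_r$. Any two vertices of the ball are joined by a path of weight less than $2\theta<1$, so they do not form a terminal pair. Hence $Z_r$ is a shield of $r$.

Fix a vertex $u$, and let $a_r=d_r(u)-x_u$. Then

$$\Pr[u\in Z_r]=2\min\{x_u,\max\{0,\tfrac12-a_r\}\}.$$

We claim that these two probabilities sum to at most $2x_u$. This is clear if one of them is zero. Otherwise their sum is at most $2(1-a_v-a_w)$. There is a $v$–$w$ walk through $u$ of weight $a_v+x_u+a_w$, and this weight is at least 1. The claim follows.

Summing over $u$ gives $\mathbb E[\,|Z_v|+|Z_w|\,]\le2x(V(G))$. ∎

Given $k$, let $G^+$ be obtained from $G$ by adding an edge between each nonadjacent pair $v,w$ with $\mathrm{sep}(v,w)>k$. All values of $\mathrm{sep}$ are computed in $G$, and the terminal pairs are unchanged. The construction takes polynomial time.

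**Lemma 4.3.** *The graph $G^+$ has the following properties.*

1. *If $\sigma_{G^+}(v)>k$, then $v$ is $k$-forced in $G$.*
2. *If $\mathrm{opt}(G)=k$ and $v$ is 2-essential in $G$, then $\sigma_{G^+}(v)\ge\mathrm{opt}_v(G)-\ell_2(G)$.*

*Proof.* Let $Y$ be a solution of $G$ with $|Y|\le k$, and let $vw$ be an added edge with $v,w\notin Y$. Then $v$ and $w$ lie in the same component of $G-Y$, since otherwise the indicator vector of $Y$ would show that $\mathrm{sep}(v,w)\le k$. So $G-Y$ and $G^+-Y$ have the same components, and $Y$ also solves $G^+$. In particular, if $Y$ avoids a vertex $v$, then $Y$ is a shield of $v$ in $G^+$. This proves the first property.

Now let $X$ be an optimal solution of $G$, with $|X|=k$. Let $U\subseteq X$ be the set of 2-essential vertices. By Lemma 4.1, every $u\in U$ satisfies $\sigma_G(u)\ge\mathrm{opt}_u(G)-k>k$. Lemma 4.2 therefore gives $\mathrm{sep}(u,w)>k$ for all distinct $u,w\in U$. Hence $U$ is a clique in $G^+$.

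Take $v\in U$, a minimum shield $Z$ of $v$ in $G^+$, and the component $C$ of $v$ in $G^+-Z$. Since $U$ is a clique containing $v$, we have $U\subseteq C\cup Z$. By the first paragraph, $X$ solves $G^+$. By Lemma 4.1, the set $Z\cup(X\setminus C)$ avoids $v$ and solves $G^+$, so it also solves $G$. It is contained in $Z\cup(X\setminus U)$, whose size is at most $\sigma_{G^+}(v)+\ell_2(G)$. ∎

It remains to estimate $\sigma$. We encode shields as independent sets, using two copies of each vertex, as in the standard reductions to Vertex Cover above its LP bound (cf. [11]).

**Lemma 4.4.** *Given an instance $G$ and a vertex $v$, one can compute in polynomial time a number $\lambda_G(v)$ with*

$$\lambda_G(v)\le\sigma_G(v)\le2\lambda_G(v).$$

*Moreover, for an integer $k\ge\lambda_G(v)$, one can decide whether $\sigma_G(v)\le k$ in time $2.3146^{\,k-\lambda_G(v)}n^{O(1)}$.*

*Proof.* Build a graph $A$ with vertices $u^{\rm in}$ and $u^{\rm out}$ for each $u\in V(G)$, and with the following edges:

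- $u^{\rm in}u^{\rm out}$ for each vertex $u$;
- $u^{\rm in}w^{\rm out}$ and $w^{\rm in}u^{\rm out}$ for each edge $uw$ of $G$;
- $s^{\rm in}t^{\rm in}$ for each terminal pair $(s,t)$.

Let $Z$ be a shield of $v$, and let $C$ be the component of $v$ in $G-Z$. Then $\{u^{\rm in}:u\in C\}\cup\{u^{\rm out}:u\notin C\cup Z\}$ is an independent set of size $n-|Z|$ that contains $v^{\rm in}$.

Conversely, let $J$ be an independent set containing $v^{\rm in}$. Let $Z$ consist of the $n-|J|$ vertices that have neither copy in $J$. If $u^{\rm in}\in J$, then each neighbor $w\notin Z$ of $u$ has $w^{\rm in}\in J$. So every vertex in the component of $v$ in $G-Z$ has its in-copy in $J$, and $Z$ is a shield.

With $B=A-N_A[v^{\rm in}]$, this shows that $\sigma_G(v)=n-1-\alpha(B)$. Define $\lambda_G(v)=n-1-\alpha^*(B)$. Then

$$\sigma_G(v)-\lambda_G(v)=\mathrm{vc}(B)-\mathrm{vc}^*(B)\ge0.$$

Thus $\sigma_G(v)\le k$ is equivalent to $\mathrm{vc}(B)\le\mathrm{vc}^*(B)+k-\lambda_G(v)$. The right-hand side is an integer, and Theorem 2.2 gives the running time.

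For the upper bound, take a half-integral solution $y$ attaining $\alpha^*(B)$. Extend it to $A$ by giving value 1 to $v^{\rm in}$ and 0 to its neighbors. The numbers $x_u=1-y(u^{\rm in})-y(u^{\rm out})$ are nonnegative and sum to $\lambda_G(v)$. The set $C=\{u:y(u^{\rm in})=1\}$ contains $v$ and no terminal pair, so its outside neighbors form a shield. Each such neighbor $u$ has $y(u^{\rm out})=0$ and $y(u^{\rm in})\le\frac12$, and hence $x_u\ge\frac12$. This shield has size at most $2\lambda_G(v)$. ∎

The two main algorithms now follow.

**Theorem 4.5.** *There is a polynomial-time algorithm that, given a Vertex Multicut instance $G$ and an integer $k$, outputs a set $S$ of $k$-forced vertices with the following property. If $\mathrm{opt}(G)=k$, then $S$ contains every vertex $v$ with $\mathrm{opt}_v(G)>2k+\ell_2$.*

*In particular, for all $\gamma\in[0,1]$, it performs $(2+\gamma)$-Essential detection on instances with $\ell_2\le\gamma\cdot\mathrm{opt}(G)$.*

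*Proof.* Output $S=\{v:\lambda_{G^+}(v)>k\}$. These vertices are $k$-forced by Lemmas 4.4 and 4.3(1). Suppose that $\mathrm{opt}(G)=k$ and $\mathrm{opt}_v(G)>2k+\ell_2$. Then $v$ is 2-essential, and Lemma 4.3(2) gives $\sigma_{G^+}(v)>2k$. Hence $\lambda_{G^+}(v)>k$. ∎

Since $\ell_2\le\mathrm{opt}(G)$ always holds, the case $\gamma=1$ is the detection theorem of [7].

**Theorem 4.6.** *An optimal solution to Vertex Multicut can be computed in time $2^{O(\ell_2\log\ell_2)}n^{O(1)}$, where $\ell_2$ is the number of vertices of an optimal solution that are not 2-essential.*

*Proof.* We apply Lemma 3.1 with $c=2$. Chu et al. [4, Theorem 1] decide whether a solution of size at most $b$ exists in time $b^{O(b)}n^{O(1)}$. The usual self-reduction turns this into the first algorithm required by the lemma.

The second algorithm, given $G$, $k$ and $b$, outputs

$$S=\{v:\ \lambda_{G^+}(v)\ge k-b/2\ \text{ and }\ \sigma_{G^+}(v)>k\}.$$

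The second condition needs testing only when $k-b/2\le\lambda_{G^+}(v)\le k$. By Lemma 4.4, we can therefore compute $S$ in time $2.3146^{\,b/2}n^{O(1)}$. All vertices of $S$ are $k$-forced by Lemma 4.3(1).

Suppose that $k=\mathrm{opt}(G)$ and $b\ge\ell_2$, and let $v$ be 2-essential. Lemma 4.3(2) gives $\sigma_{G^+}(v)>2k-\ell_2\ge k$. Lemma 4.4 then gives $\lambda_{G^+}(v)>k-\ell_2/2\ge k-b/2$. So $v\in S$. ∎

To compare the parameters, consider $K_{p,2p+2}$ with $p\ge1$, where every two vertices on the larger side form a terminal pair. The smaller side is the optimal solution, and avoiding any of its vertices costs $2p+1$. Hence $\ell_2=0$ and $\ell_3=p$.

**The directed case.** The analysis in [7] builds two separators, each of which loses a factor 2. Choosing their radii in a correlated way halves the total loss.

**Lemma 4.7.** *Let $G$ be a Directed Vertex Multicut instance. Let $x\ge0$ give weight at least 1 to every terminal path, and suppose that $x_v=0$. Then some set $Z\not\ni v$ of size at most $2x(V(G))$ meets every terminal path through $v$.*

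*Proof.* Let $d^-(u)$ and $d^+(u)$ be the minimum weights of a directed $u$–$v$ path and a directed $v$–$u$ path, respectively. For a uniformly random $\theta\in(0,1)$, put

$$Z=\{u:d^-(u)-x_u<\theta\le d^-(u)\}\ \cup\ \{u:d^+(u)-x_u<1-\theta\le d^+(u)\}.$$

Then $v\notin Z$, and $\Pr[u\in Z]\le2x_u$ for all $u$.

Consider a terminal path from $s$ to $t$ through $v$. We have $d^-(s)+d^+(t)\ge1$, so $d^-(s)\ge\theta$ or $d^+(t)\ge1-\theta$. In the first case, let $u$ be the last vertex before $v$ on the path with $d^-(u)\ge\theta$. Its successor $u'$ satisfies $d^-(u)-x_u\le d^-(u')<\theta$, so $u\in Z$. The second case is symmetric. Thus every choice of $\theta$ gives a suitable set, and some choice gives at most the expected size. ∎

**Theorem 4.8.** *3-Essential detection for Directed Vertex Multicut is solvable in polynomial time.*

*Proof.* For each $v$, minimize $x(V(G))$ subject to the conditions of Lemma 4.7, and output $v$ if the value exceeds $k$. Such a vertex is $k$-forced. Suppose that $v$ is not output and $X$ is a solution of size $k$. With $Z$ as in the lemma, $(X\setminus\{v\})\cup Z$ is a solution of size at most $3k$ that avoids $v$. ∎

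### 4.2 Cograph Deletion

> **Cograph Deletion**
>
> **Input:** A graph $G$.
>
> **Task:** Find a smallest set $X\subseteq V(G)$ such that $G-X$ is a cograph.

The standard LP with $x_v=0$ can have integrality gap arbitrarily close to 2, even when $G-v$ is a cograph [7]. We remove this gap by adding constraints on pairs, in the manner of *probing* in integer programming [16].

Fix $v$ and $k$. For $U\subseteq V(G)$ and a family $\mathcal F$ of vertex pairs, let $\mathrm{LP}(U,\mathcal F)$ be the value of the following program.

$$
\begin{aligned}
\text{minimize}\quad & x(V(G))\\
\text{subject to}\quad & x(V(P))\ge1&&\text{for every induced four-vertex path } P,\\
& x_a+x_b\ge1&&\text{for all }\{a,b\}\in\mathcal F,\\
& x_u=0&&\text{for all }u\in U,\qquad x\ge0.
\end{aligned}
$$

Start with $\mathcal F=\emptyset$. As long as some pair $\{a,b\}\notin\mathcal F$ of vertices other than $v$ has $\mathrm{LP}(\{v,a,b\},\mathcal F)>k$, add this pair to $\mathcal F$. The process takes polynomial time. We say that $v$ is *selected* if $\mathrm{LP}(\{v\},\mathcal F)>k$ for the final family.

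By induction, every solution of size at most $k$ that avoids $v$ meets all pairs in $\mathcal F$. Hence a selected vertex is $k$-forced.

**Lemma 4.9.** *Suppose that $v$ is not selected, and let $K$ be an induced cograph in $G-v$. Then there is a set $Z\subseteq V(K)$ with $|Z|\le k$ such that $G[V(K)\cup\{v\}]-Z$ is a cograph.*

*Proof.* Color a vertex of $K$ *black* if it is adjacent to $v$, and *white* otherwise. Call a pair *mixed* if it has one vertex of each color.

Suppose first that all mixed pairs are in $\mathcal F$. An optimal solution to $\mathrm{LP}(\{v\},\mathcal F)$ is then a fractional vertex cover of the complete bipartite graph between the color classes. By Theorem 2.1, one class has size at most $k$. Deleting it makes $v$ isolated or adjacent to all remaining vertices, which leaves a cograph.

Otherwise, fix a cotree of $K$. Among the mixed pairs outside $\mathcal F$, choose $\{b_0,w_0\}$, with $b_0$ black, whose lowest common ancestor $\tau_0$ is deepest. Complementing $G$ exchanges the colors and the cotree labels, and it leaves all the LPs unchanged. So we may assume that $\tau_0$ is a union node. Since $\{b_0,w_0\}\notin\mathcal F$, there is a feasible solution $x$ of value at most $k$ with $x_v=x_{b_0}=x_{w_0}=0$.

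Let $\tau_0,\tau_1,\dots,\tau_h$ be the path to the root. Let layer $L_0$ consist of the leaves below $\tau_0$. For $i\ge1$, let layer $L_i$ consist of the leaves below $\tau_i$ that are not below $\tau_{i-1}$. Call $L_i$ a union layer or a join layer according to the label of $\tau_i$. Two vertices in different layers are adjacent exactly when the higher of their layers is a join layer.

Let $B_U$ and $W_U$ be the black and white vertices in union layers, and $B_J$ and $W_J$ those in join layers. We make three observations.

1. **If $u\in W_J$, then $x_u\ge1$.** Indeed, $v,b_0,u,w_0$ is an induced path.

2. **If $b\in B_U$ and $w\in W_U$ are adjacent, then $x_b+x_w\ge1$.** The two vertices lie in the same layer. If it is $L_0$, their lowest common ancestor is a join node strictly below $\tau_0$, so $\{b,w\}\in\mathcal F$. Otherwise $b_0,v,b,w$ is an induced path.

3. **If $b\in B_U$ and $b'\in B_J$ are nonadjacent, then $x_b+x_{b'}\ge1$.** The layer of $b$ is higher than that of $b'$, which is higher than $L_0$. Hence $b,v,b',w_0$ is an induced path.

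The pairs in (2) and (3) are the edges of a bipartite graph with sides $B_U$ and $W_U\cup B_J$. By Theorem 2.1, this graph has a vertex cover $Z_0$ of size at most $x(B_U\cup W_U\cup B_J)$. Put $Z=Z_0\cup W_J$. By (1), we have $|Z|\le x(V(K))\le k$.

Suppose that an induced $P_4$ remains. It contains $v$, so it has the form $v,b,w,w'$ or $b',v,b,w$, where $b,b'$ are black and $w,w'$ are white. All remaining white vertices are in $W_U$. Since $b$ is adjacent to $w$ and $Z$ covers the pairs in (2), we have $b\in B_J$. The layer of $b$ is therefore higher than that of $w$.

In the first form, $w$ and $w'$ are adjacent vertices of union layers, so they share a layer. Then $b$ is adjacent to $w'$, a contradiction. In the second form, $b'$ is not adjacent to $b$. Since $Z$ covers the pairs in (3), we have $b'\in B_J$, and so $b'$ shares a layer with $b$. Then $b'$ is adjacent to $w$, again a contradiction. ∎

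**Theorem 4.10.** *2-Essential detection for Cograph Deletion is solvable in polynomial time.*

*Proof.* Output the selected vertices, all of which are $k$-forced. Let $X$ be an optimal solution of size $k$, and suppose that $v\in X$ is not selected. Apply Lemma 4.9 to $K=G-X$. Then $(X\setminus\{v\})\cup Z$ is a solution of size at most $2k-1$ that avoids $v$. So $v$ is not 2-essential. ∎

Nastos and Gao [13] find a minimum solution of size at most $b$ in time $3.115^b n^{O(1)}$. Lemma 3.1 therefore gives the following.

**Corollary 4.11.** *An optimal solution to Cograph Deletion can be computed in time $3.115^{\ell_2}n^{O(1)}$.*

### 4.3 Vertex Cover

For Vertex Cover, the lower bound of [7] is matched by taking the better of two ways to avoid a vertex.

**Theorem 4.12.** *1.5-Essential detection for Vertex Cover is solvable in polynomial time.*

*Proof.* Output $v$ if $|N(v)|+\mathrm{vc}^*(G-N[v])>k$. Such a vertex is $k$-forced, because $\mathrm{opt}_v(G)=|N(v)|+\mathrm{vc}(G-N[v])$.

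Suppose that $\mathrm{vc}(G)=k$ and $v$ is not output, and let $d=|N(v)|$. Then $\mathrm{vc}(G-N[v])$ is at most $k$, and by Theorem 2.1 it is also at most $2(k-d)$. Hence

$$\mathrm{opt}_v(G)\le\min\{k+d,\ 2k-d\}\le1.5k.\qquad∎$$

## 5 Hardness results

Fix $\delta>0$. Call an $n$-vertex graph *good* if it has two disjoint independent sets of size at least $(1-\delta)n/2$ each. Call it *bad* if all its independent sets have size at most $\delta n$. A good graph has a vertex cover of size at most $(1+\delta)n/2$, while every vertex cover of a bad graph has size at least $(1-\delta)n$. Our starting point is a theorem of Bansal and Khot.

**Lemma 5.1** ([1]). *Assume the UGC. For every $\delta\in(0,1)$, there is a polynomial-time reduction that maps satisfiable CNF formulas to good graphs and unsatisfiable ones to bad graphs.*

We may assume that the output has a perfect matching. To see this, run the reduction with $\delta/3$ and compute a maximum matching. The unmatched vertices form an independent set. If there are more than $\delta n/3$ of them, the formula is satisfiable, and we output $K_2$, which is good. Otherwise we delete them, which preserves both guarantees with parameter $\delta$.

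Taking disjoint copies of a graph preserves all these properties. We may thus also assume that $n$ is divisible by any given constant, and that two given outputs have the same number of vertices.

We first show that Theorem 4.6 is optimal. As in the lower bounds of [7], we join a new vertex set completely to a hard instance.

**Theorem 5.2.** *Assume the UGC and $\mathrm P\ne\mathrm{NP}$, and let $1\le c<2$. No algorithm solves Vertex Multicut on all instances while running in polynomial time on those with $\ell_c=0$. In particular, there is no algorithm with running time $f(\ell_c)\,n^{g(\ell_c)}$, for any functions $f$ and $g$.*

*Proof.* Choose a rational $\delta>0$ with $1-\delta>c(\frac12+\delta)$. Let $H$ be an $n$-vertex graph from Lemma 5.1. Let $G$ be the complete bipartite graph between $V(H)$ and a new set $P$ of size $(\frac12+\delta)n$, and let $\mathcal T=E(H)$. A set is a solution exactly when it contains $P$ or contains a vertex cover of $H$.

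If $H$ is good, then $\mathrm{opt}(G)<|P|$. If $H$ is bad, then $\mathrm{opt}(G)=|P|$ and every vertex of $P$ is $c$-essential, so $\ell_c=0$. Run the supposed algorithm up to its polynomial time bound. It halts within this bound with a solution of size $|P|$ if and only if $H$ is bad. This decides satisfiability in polynomial time. ∎

The detection lower bound needs one more ingredient. For a graph $F$, let $D(F)$ be the Vertex Multicut instance on the bipartite double cover of $F$. It has vertices $u^0,u^1$ for each $u\in V(F)$, edges $u^0w^1$ and $u^1w^0$ for each $uw\in E(F)$, and terminal pairs $(u^0,u^1)$. Write $\mu(F)=\mathrm{opt}(D(F))$.

**Lemma 5.3.** *Let $F$ have $n$ vertices. Then $\mu(F)\le n$. If $F$ is good, then $\mu(F)\le2\delta n$. If $F$ is bad, then $\mu(F)\ge(1-2\delta)n$.*

*Proof.* Deleting all vertices $u^0$ gives a solution. For $W\subseteq V(F)$, the copies of $W$ contain a terminal path exactly when $F[W]$ has an odd closed walk, that is, when $F[W]$ is not bipartite.

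If $F$ is good, delete both copies of each vertex outside the two independent sets. If $F$ is bad, consider any solution. The vertices that keep both copies induce a bipartite subgraph of $F$, so there are at most $2\delta n$ of them. ∎

**Theorem 5.4.** *Assume the UGC and $\mathrm P\ne\mathrm{NP}$. Let $0<\gamma\le1$ and $1\le c<2+\gamma$. There is no polynomial-time algorithm for $c$-Essential detection for Vertex Multicut, even if (G2) is required only on instances with $\ell_2\le\gamma\cdot\mathrm{opt}$.*

*Proof.* Put $c'=\max\{c,2\}$. Choose a rational $\rho$ with $c'-2<\rho<\gamma$. Then choose a rational $\delta>0$ so small that

$$2+\rho-4\delta>c'(1+8\delta)\qquad\text{and}\qquad\rho+2\delta\le\gamma.$$

Let $H$ and $F$ be two graphs from Lemma 5.1, each with $n$ vertices, and let $M$ be a perfect matching of $H$. Put $m=n^2/2$. We assume that $n$ is divisible by a constant that makes the sizes below integers. We build an instance $G$ with three parts.

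- **The part $Q=V(H)\times V(F)$.** For each $ab\in M$, place a copy of the graph $D(F)$ on $\{a,b\}\times V(F)$, with $(a,u)$ and $(b,u)$ playing the roles of $u^0$ and $u^1$. For each $ab\in E(H)$ and $u\in V(F)$, make $\{(a,u),(b,u)\}$ a terminal pair.
- **The part $P$.** This is an independent set of $(1-\rho+6\delta)m$ nonterminal vertices, each adjacent to all of $Q$.
- **The part $R$.** This consists of $\rho n/2$ disjoint copies of the instance $D(H)$, with no edges to $P\cup Q$.

If a solution contains $P$, then the terminal pairs in $Q$ that come from $E(H)\setminus M$ are already separated, since they lie in different copies of $D(F)$. The minimum size of a solution containing $P$ is therefore

$$s_{\rm in}=|P|+\frac n2\,\mu(F)+\frac{\rho n}2\,\mu(H).$$

If a solution avoids some $v\in P$, then it contains a vertex of every terminal pair in $Q$. These pairs form $n$ disjoint copies of $H$. Conversely, a vertex cover of these copies handles $P\cup Q$ without using any vertex of $P$. So for every $v\in P$,

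$$\mathrm{opt}_v(G)=s_{\rm out}:=n\cdot\mathrm{vc}(H)+\frac{\rho n}2\,\mu(H),$$

and every solution of size $s_{\rm out}$ that avoids $v$ is disjoint from $P$. Moreover, $\mathrm{opt}(G)=\min\{s_{\rm in},s_{\rm out}\}$.

**Claim 5.5.** *If $H$ is good and $F$ is bad, then $\mathrm{opt}(G)\le(1+3\delta)m$ and every optimal solution is disjoint from $P$.*

*Proof of the claim.* By Lemma 5.3,

$$s_{\rm out}\le(1+\delta)m+2\delta\rho m\le(1+3\delta)m.$$

The contribution of $R$ cancels in the difference, so

$$s_{\rm in}-s_{\rm out}\ge|P|+(1-2\delta)m-(1+\delta)m=|P|-3\delta m>0.\qquad◁$$

**Claim 5.6.** *If $H$ is bad and $F$ is good, then $(1+4\delta)m\le\mathrm{opt}(G)\le(1+8\delta)m$, every vertex of $P$ is $c$-essential, and $\ell_2\le\gamma\cdot\mathrm{opt}(G)$.*

*Proof of the claim.* Lemma 5.3 gives

$$
\begin{aligned}
s_{\rm in}&\ge|P|+(1-2\delta)\rho m\ge(1+4\delta)m,\\
s_{\rm in}&\le|P|+2\delta m+\rho m=(1+8\delta)m,\\
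s_{\rm out}&\ge2(1-\delta)m+(1-2\delta)\rho m\ge(2+\rho-4\delta)m.
\end{aligned}
$$

By the choice of $\delta$, we have $s_{\rm out}>c's_{\rm in}$. Hence $\mathrm{opt}(G)=s_{\rm in}$, and all vertices of $P$ are both $c$-essential and 2-essential. It follows that

$$\ell_2\le s_{\rm in}-|P|\le(\rho+2\delta)m\le\gamma\cdot\mathrm{opt}(G).\qquad◁$$

Suppose that the detection algorithm exists. Run it on $G$ for every integer $k$ between $(1+4\delta)m$ and $(1+8\delta)m$. In the situation of Claim 5.5, each such $k$ is at least $\mathrm{opt}(G)$, so by (G1) no output meets $P$. In the situation of Claim 5.6, one such $k$ equals $\mathrm{opt}(G)$, so by (G2) some output contains $P$.

Applying this to the graphs of two formulas gives a polynomial-time procedure that chooses one of the formulas. If exactly one of them is satisfiable, it chooses that one.

We finish with Selman's selector argument [18]. Given a formula, set its first variable to 0 and to 1, apply the procedure to the two resulting formulas, and continue with the chosen one. Each step preserves satisfiability. Evaluating the final formula, which has no variables, therefore decides satisfiability in polynomial time. ∎

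Take $\gamma=1$, so that the restriction on $\ell_2$ is vacuous. Replacing each edge by two opposite arcs leaves the set of solutions unchanged. This gives the following match to Theorems 4.5 and 4.8.

**Corollary 5.7.** *Assume the UGC and $\mathrm P\ne\mathrm{NP}$. For both Vertex Multicut and Directed Vertex Multicut, $c$-Essential detection is solvable in polynomial time if and only if $c\ge3$.*

Finally, under the UGC, $c$-Essential detection for Vertex Cover is NP-hard for $1\le c<1.5$ [7]. This bound transfers to Cograph Deletion.

**Corollary 5.8.** *Assume the UGC. For $1\le c<1.5$, $c$-Essential detection for Cograph Deletion is NP-hard.*

*Proof.* Given an $n$-vertex graph $H$, attach $2n+1$ new leaves to each vertex. Let $Y$ be a set of at most $2n$ vertices of the resulting graph. If $Y$ contains a vertex cover of $H$, then deleting it leaves a disjoint union of stars, which is a cograph. Otherwise, an uncovered edge and a surviving leaf at each of its ends form an induced $P_4$. Since $c\cdot\mathrm{vc}(H)\le2n$, the two instances have the same optimal solutions and the same $c$-essential vertices. ∎

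## 6 Conclusion and discussion

Under the UGC and $\mathrm P\ne\mathrm{NP}$, Vertex Multicut has two distinct thresholds. It is fixed-parameter tractable in $\ell_c$ exactly when $c\ge2$, and $c$-essential vertices can be detected in polynomial time exactly when $c\ge3$. The bound $2+\gamma$ describes the transition between them. The detection thresholds for Directed Vertex Multicut and Vertex Cover are 3 and 1.5.

We have not determined the threshold for Cograph Deletion, which lies between 1.5 and 2. Our upper bound charges for an entire optimal solution in addition to the set from Lemma 4.9. A better constant would presumably require keeping part of that solution in the graph.

Two further questions concern the method. Can Directed Vertex Multicut be solved in time $n^{f(\ell_c)}$ for some $c<3$? And can edges inferred between essential vertices improve the search-space guarantees for other separation problems?
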